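\documentclass[11pt]{amsart}
\usepackage{amssymb,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Global estimates in arbitrary domains]{Global estimates for nonlinear parabolic equations in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K55, 35B65; Secondary 35R06, 31C15, 46E30}
\keywords{Nonlinear parabolic equations, measure data, fractional maximal operator, Lorentz and Morrey spaces, irregular domains}

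\begin{document}

\begin{abstract}
We study the Cauchy--Dirichlet problem for
$$u_t-\dv a(x,t,Du)=\mu\quad\text{in }\Om\times(-T,0),$$
where $a$ has linear growth and $\mu$ is a measure. For $s<2$ we bound $Du$ in the Lorentz space $L(s,q)$ by the fractional maximal function of $\mu$, on every bounded open set $\Om\subset\R^n$ and with a constant independent of $\Om$. Such bounds, and the Morrey estimates that go with them, were known under a capacity density condition. At $s=2$ the answer depends on the dimension. For the heat equation the estimate holds in all domains exactly when $q=2$, or when $n=2$ and $2\le q<\infty$. For general equations in the plane it holds for $q$ in an interval $[2,q_0)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with gradient estimates up to the boundary for the problem
\begin{equation}\label{pb}
\begin{cases}
u_t-\dv a(x,t,Du)=\mu&\text{in }\Om_T=\Om\times(-T,0),\\
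u=0&\text{on }\partial_{\rm par}\Om_T.
\end{cases}
\end{equation}
Here $\Om\subset\R^n$, $n\ge2$, is an \emph{arbitrary} bounded open set, and $\mu$ is a finite signed measure on $\Om_T$, extended by zero. The Carath\'eodory vector field $a$ satisfies
\begin{equation}\label{hp}
\langle a(x,t,\xi_1)-a(x,t,\xi_2),\xi_1-\xi_2\rangle\ge\nu|\xi_1-\xi_2|^2,\qquad |a(x,t,\xi)|\le L|\xi|,
\end{equation}
with $0<\nu\le1\le L$. We put $N:=n+2$ and $\gamma_*:=2N/(N+2)$.

\begin{rem}
Solutions are always SOLA, that is, limits of energy solutions with bounded data; see Section~\ref{sec_solv}. When $\mu=f\in L^1(\Om_T)$, ``the solution'' means the SOLA obtained by truncating $f$.
\end{rem}

Boccardo, Dall'Aglio, Gallou\"et and Orsina \cite{BDGO} proved, for any $\Om$, that $f\in L^\gamma$ with $1<\gamma<\gamma_*$ gives $Du\in L^{N\gamma/(N-\gamma)}$. Finer results come from the maximal function method of Mingione \cite{Min07,Min10}. It was adapted to interior parabolic estimates by Baroni and Habermann \cite{BH}, and to global elliptic ones by Phuc \cite{Phu}. Baroni, Di Castro and Palatucci \cite[Theorem 1.2]{BDP} then obtained
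\begin{equation}\label{bdp}
\|Du\|_{L(\frac{N\gamma}{N-\gamma},q)(\Om_T)}\le c\,\|f\|_{L(\gamma,q)(\Om_T)}
\end{equation}
for $1<\gamma\le\gamma_*$ and $0<q\le\infty$. They assume that $\R^n\setminus\Om$ is uniformly thick in the sense of $2$-capacity, and $c$ depends on the thickness constants and on ${\rm diam}\,\Om$. In \cite[Remark 1.3]{BDP} they suggest that some Lorentz estimates should survive under milder assumptions, and they attribute the need for thickness to the local nature of their estimates.

The strongest subsequent result we know under \eqref{hp} is due to Nguyen \cite{Ngu}. For thick complements, he bounds the $L(s,q)$ norm of $Du$ by that of
$$
M_1\mu(z):=\sup_{r>0}\frac{|\mu|(Q_r(z))}{r^{N-1}},\qquad Q_r(x,t):=B_r(x)\times(t-r^2,t+r^2),
$$
for $s$ up to some exponent larger than $2$. He also derives Lorentz--Morrey estimates. Wider ranges of exponents are available for Reifenberg flat domains and coefficients with small mean oscillation; see \cite{Ngu,BD}.

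Our first result shows that below the exponent $2$ no condition on the boundary is needed.

\begin{thm}\label{thm_main}
Let $\Om$ be any bounded open set, assume \eqref{hp}, and let $u$ be a SOLA to \eqref{pb}. Then, for every $\lambda>0$,
\begin{equation}\label{main1}
\int_{\Om_T}\min\{|Du|,\lambda\}^2\dd z\le c(n,\nu,L)\int_{\R^{n+1}}\min\{M_1\mu,\lambda\}^2\dd z.
\end{equation}
Moreover, suppose that
\begin{equation}\label{range}
0<s<2\ \text{ and }\ 0<q\le\infty,\qquad\text{or}\qquad s=q=2.
\end{equation}
Then, for every cylinder $Q_R\supset\Om_T$,
\begin{equation}\label{main2}
\|Du\|_{L(s,q)(\Om_T)}\le c(n,\nu,L,s,q)\,\|M_1\mu\|_{L(s,q)(Q_{8R})}.
\end{equation}
\end{thm}

A local version holds on every cylinder, whether or not it meets the boundary (Lemma~\ref{lem_local}). Therefore thickness can be dropped from the Morrey estimates as well. The spaces $L^\theta(s,q)$ are defined in Section~\ref{sec_spaces}.

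\begin{thm}\label{thm_data}
Under the assumptions of Theorem~\ref{thm_main} the following statements hold, with constants depending only on $n,\nu,L$ and the exponents.
\begin{enumerate}
\item[(i)] If $\mu=f$, then \eqref{bdp} holds for $1<\gamma<\gamma_*$ and $0<q\le\infty$, and also for $(\gamma,q)=(\gamma_*,2)$.
\item[(ii)] If $\mu=f$, $2<\theta\le N$, $1<\gamma<2\theta/(\theta+2)$ and $0<q\le\infty$, then
$$\|Du\|_{L^\theta(\frac{\theta\gamma}{\theta-\gamma},\frac{\theta q}{\theta-\gamma})}\le c\,\|f\|_{L^\theta(\gamma,q)}.$$
\item[(iii)] If $2<\theta\le N$ and $|\mu|(Q_r)\le Kr^{N-\theta}$ for all cylinders $Q_r$, then
$$\|Du\|_{L^\theta(\frac{\theta}{\theta-1},\infty)}\le cK.$$
\end{enumerate}
\end{thm}

There remains the borderline case $\gamma=\gamma_*$, $q\ne2$, which is reached in \cite{BDP} through higher integrability at the boundary. General domains have no higher integrability in the Lebesgue scale. In the plane, however, it persists in the second Lorentz index.

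\begin{thm}\label{thm_plane}
Let $n=2$, so that $\gamma_*=4/3$, and assume \eqref{hp}. There is $q_0=q_0(\nu,L)>2$ with the following property. For every bounded open set $\Om$, every $\mu=f\in L^1(\Om_T)$ and $2\le q<q_0$, the solution to \eqref{pb} satisfies
$$
\|Du\|_{L(2,q)(\Om_T)}\le c\,\|M_1f\|_{L(2,q)(\R^3)}\le c\,\|f\|_{L(4/3,q)(\Om_T)},
$$
where $c=c(\nu,L,q)$. For the heat equation one can take $q_0=\infty$.
\end{thm}

All the other cases fail, already for the heat equation.

\begin{thm}\label{thm_counter}
Let $a(x,t,\xi)=\xi$ and $T=1$. In each of the following cases there are a bounded connected open set $\Om\subset\R^n$ and a datum $f\ge0$ as described.
\begin{enumerate}
\item[(i)] $n\ge2$, $f\equiv1$, and $Du\notin L(2,q)(\Om_T)$ for every $q<2$.
\item[(ii)] $n\ge3$, $f\in L(\gamma_*,q)(\Om_T)$ for every $q>2$, and $Du\notin L(2,\infty)(\Om_T)$.
\item[(iii)] $n=2$, $f\in L(\gamma_*,\infty)(\Om_T)$, and $Du\notin L(2,\infty)(\Om_T)$.
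\end{enumerate}
\end{thm}

Thus, for the heat equation, $M_1f$ controls $Du$ in $L(s,q)$ on all bounded domains \emph{if and only if}
$$
s<2,\qquad\text{or}\qquad s=q=2,\qquad\text{or}\qquad s=n=2\ \text{ and }\ 2\le q<\infty .
$$
The same list, with $s=N\gamma/(N-\gamma)$, says when \eqref{bdp} holds on all bounded domains. For $n\ge3$ the answer is the same for the whole class \eqref{hp}. For $n=2$ we do not determine the best value of $q_0(\nu,L)$.

\begin{rem}
Part (i) of Theorem~\ref{thm_data} involves only the rearrangement of $f$. Taken alone, it could also be approached by nonlinear interpolation \cite{Tar}, and elliptic results of that kind are in \cite{AFT,CM}. Estimates by rearrangement do not see the density of a singular measure, so they do not yield Theorem~\ref{thm_main} or parts (ii) and (iii). The exponent $2$ is also known as a threshold for Riesz transforms of linear elliptic operators on irregular domains \cite{DMc}. The role of thickness above that exponent is discussed in \cite{KK}.
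\end{rem}

The proofs in \cite{Phu,BDP,Ngu} use a reverse H\"older inequality at the boundary, which Theorem~\ref{thm_counter}(i) rules out here. We instead replace the boundary condition by an absorption term $\sigma=V(x)v$ in a linear equation on the whole space, and we regard $\sigma$ as a second datum. With $I_2$ the parabolic Riesz potential and $f\ge0$, we prove
\begin{equation}\label{idea}
I_2\sigma\le c\,I_2f\qquad\text{everywhere, with $c$ independent of $V$.}
\end{equation}
The kernel of $I_2$ sees both the past and the future, so \eqref{idea} is not a mere consequence of the maximum principle. We then show that domination of the potentials $I_2$ implies domination of the truncated $L^2$ norms of $M_1$. After this, interior estimates are enough. In the plane, capacity varies slowly from one scale to the next. This gives a Muckenhoupt $A_1$ type condition for the \emph{sequence} $4^j|\{M_1(f+\sigma)>2^j\}|$, and its self-improvement proves Theorem~\ref{thm_plane}.

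Several tools are borrowed. The capacity attached to a potential is that of Dal Maso and Mosco \cite{DM}. The decay estimate in Lemma~\ref{lem_sum} is of the type used for Wiener's criterion, as in Ziemer \cite{Zie}. Lemma~\ref{lem_MW} is a form of the Muckenhoupt--Wheeden inequality \cite{MW}. The level set arguments follow \cite{Geh,CP,Min10}. The counterexamples are assembled from the critically perforated domains of Cioranescu and Murat \cite{CiM}; see \cite{Shen} for $W^{1,p}$ bounds in periodically perforated domains.

Section~\ref{sec_prel} contains the reduction to a linear problem and the potential theoretic lemmas. In Section~\ref{sec_hom} we study the homogeneous equation and prove \eqref{idea}. The four theorems are proved in Section~\ref{sec_proofs}.

\section{Preliminaries}\label{sec_prel}

Constants $c\ge1$ may change from line to line. They depend only on $n,\nu,L$ and the exponents involved, and never on $\Om$, $T$ or the potential $V$ introduced below. We write $X\approx Y$ if $X/c\le Y\le cX$. Points of $\R^{n+1}$ are denoted by $z=(x,t)$ or $\zeta$. The cylinders $Q_r(z)$ are the open balls of the metric
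$$d\big((x,t),(x',t')\big):=\max\{|x-x'|,|t-t'|^{1/2}\},$$
and $|Q_r|\approx r^N$. Integrable functions are identified with measures, and $\|\mu\|$ is the total variation.

\subsection{Solvability and reduction to a linear problem}\label{sec_solv}
A \emph{SOLA} to \eqref{pb} is a limit in $L^1(-T,0;W^{1,1}_0(\Om))$ of energy solutions $u_k$ with data $f_k\in L^\infty(\Om_T)$, where $f_k\to\mu$ in the sense of distributions and
\begin{equation}\label{sola}
\limsup_{k\to\infty}\int_C|f_k|\dd z\le|\mu|(C)\qquad\text{for every compact }C\subset\R^{n+1}.
\end{equation}
Mollifications of $\mu$ and truncations of $f\in L^1$ have these properties. See \cite{BG,BDGO} for existence and \cite{Dal} for uniqueness under approximation in $L^1$.

Let $u$ be an energy solution. Where $Du\ne0$, put $\mathbf e:=Du/|Du|$ and write $a(x,t,Du)=|Du|(\alpha\mathbf e+\mathbf b)$ with $\mathbf b\perp\mathbf e$. Set
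$$A:=\alpha\,{\rm Id}+\mathbf b\otimes\mathbf e-\mathbf e\otimes\mathbf b$$
at these points, and $A:={\rm Id}$ in the rest of $\R^{n+1}$. Then $A\,Du=a(x,t,Du)$ and
\begin{equation}\label{ell}
\langle A\xi,\xi\rangle\ge\nu|\xi|^2,\qquad|A\xi|\le L|\xi|.
\end{equation}
For the heat equation $A={\rm Id}$. From now on $A$ is any measurable matrix satisfying \eqref{ell}, and $\LL w:=w_t-\dv(A\,Dw)$.

Let $V=V(x)\ge0$ be bounded, measurable and \emph{independent of time}. We call $f$ \emph{admissible} if it is nonnegative, bounded and compactly supported. For such $f$, let $v=v[f]$ be the energy solution of
$$\LL v+Vv=f\quad\text{in }\R^{n+1}$$
that vanishes for very negative times, and put $\sigma[f]:=Vv[f]$. The function $v$ is nonnegative, bounded and additive in $f$, and $Dv\in L^2(\R^{n+1})$. Testing with $\min\{v/\eps,1\}$ and letting $\eps\to0$ gives
\begin{equation}\label{mass}
\sup_t\int_{\R^n}v(x,t)\dd x\le\|f\|,\qquad\|\sigma[f]\|\le\|f\|.
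\end{equation}
Here and below, test functions involving the solution are justified by Steklov averaging.

\begin{lemma}\label{lem_pen}
Let $0\le f\in L^\infty(\Om_T)$, and let $w$ solve $\LL w=f$ in $\Om_T$ with $w=0$ on $\partial_{\rm par}\Om_T$. Let $v_m=v[f]$ correspond to the potential $V_m:=m^2\one_{\{\dist(\cdot,\R^n\setminus\Om)\le1/m\}}$. Then $Dv_m\rightharpoonup Dw$ in $L^2(\Om_T)$.
\end{lemma}

\begin{proof}
By the energy estimate, $v_m$, $Dv_m$ and $V_m^{1/2}v_m$ are bounded in $L^2(\R^n\times(-T,0))$. The function $\eta_m:=\min\{1,(2m\dist(\cdot,\R^n\setminus\Om)-1)_+\}$ has compact support in $\Om$, and $|D\eta_m|+m(1-\eta_m)\le3V_m^{1/2}$. Hence $\eta_mv_m$ is bounded in $L^2(-T,0;W^{1,2}_0(\Om))$ and $v_m-\eta_mv_m\to0$ in $L^2$. Every weak limit of $v_m$ therefore belongs to that space. It vanishes for $t<-T$. It solves the equation without $V$ in $\Om\times(-\infty,0)$, because $V_m$ is eventually zero on each compact subset of $\Om$. By uniqueness it equals $w$.
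\end{proof}

\subsection{Function spaces and parabolic maximal operators}\label{sec_spaces}
For $0<s<\infty$ and $0<q\le\infty$, the Lorentz and Lorentz--Morrey quasinorms are
\begin{align*}
\|g\|_{L(s,q)(E)}&:=\big\|\lambda\,|E\cap\{|g|>\lambda\}|^{1/s}\big\|_{L^q((0,\infty),{\rm d}\lambda/\lambda)},\\
\|g\|_{L^\theta(s,q)}&:=\sup_{Q_R\subset\R^{n+1}}R^{(\theta-N)/s}\|g\|_{L(s,q)(Q_R\cap\Om_T)}.
\end{align*}
We omit $E$ when $E=\R^{n+1}$. These quasinorms obey Fatou's lemma.

Besides $M_1$ we use $M_0\mu(z):=\sup_{r>0}r^{-N}|\mu|(Q_r(z))$. Both maximal functions are lower semicontinuous. We need the classical bounds (see for instance \cite{BH})
\begin{equation}\label{maxb}
\|M_\alpha\mu\|_{L(\frac N{N-\alpha},\infty)}\le c\|\mu\|,\qquad
\|M_\alpha g\|_{L(\frac{N\gamma}{N-\alpha\gamma},q)}\le c\|g\|_{L(\gamma,q)},
\end{equation}
where $\alpha\in\{0,1\}$, $\gamma>1$ and $\alpha\gamma<N$. Define the truncated energy
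$$
\E_\lambda(\mu):=\int_{\R^{n+1}}\min\{M_1\mu,\lambda\}^2\dd z=2\int_0^\lambda\tau\,|\{M_1\mu>\tau\}|\dd\tau .
$$
It is finite for every finite measure, by \eqref{maxb} and $N/(N-1)<2$. Also $\E_\lambda(\mu+\mu')\le2\E_\lambda(\mu)+2\E_\lambda(\mu')$. If $\mu$ is carried by $\overline Q_r(z_0)$, then $M_1\mu\le c\|\mu\|\,d(\cdot,z_0)^{1-N}$ outside $Q_{2r}(z_0)$, and so
\begin{equation}\label{tail}
\E_\lambda(\mu)\le\int_{Q_{2r}(z_0)}\min\{M_1\mu,\lambda\}^2\dd z+c\,r^{-n}\|\mu\|^2 .
\end{equation}

For $\mu\ge0$ we set $\mu_r(z):=r^{1-N}\mu(Q_r(z))$ and
$$
I_2\mu(z):=\int\frac{{\rm d}\mu(\zeta)}{d(z,\zeta)^n}=n\int_0^\infty\frac{\mu(Q_r(z))}{r^n}\frac{{\rm d}r}r .
$$
The symbol $\iint$ denotes integration over $\R^{n+1}\times(0,\infty)$ with respect to ${\rm d}z\dd r/r$. The volume $|Q_r(\zeta)\cap Q_r(\zeta')|$ is always at most $cr^N$. It vanishes if $2r\le d(\zeta,\zeta')$, and it is at least $r^N/c$ if $r\ge2d(\zeta,\zeta')$. Fubini's theorem thus gives, for $\mu,\omega\ge0$,
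\begin{equation}\label{mutual}
\iint\mu_r\,\omega_r\approx\int I_2\mu\dd\omega .
\end{equation}
Since $\mu_\rho\le c\mu_r$ for $\rho\le r\le4\rho$, it follows that
\begin{equation}\label{M1energy}
\int(M_1\mu)^2\dd z\le c\int I_2\mu\dd\mu .
\end{equation}

\subsection{The capacity density of a potential}

\begin{defn}
For $x\in\R^n$ and $r>0$, let
$$
\kappa(x,r):=r^{2-n}\min_{\psi\in W^{1,2}_0(B_{2r}(x))}\Big\{\int_{B_{2r}(x)}|D\psi|^2\dd y+\int_{B_r(x)}V(1-\psi)^2\dd y\Big\}.
$$
\end{defn}

By truncation, the minimizer satisfies $0\le\psi\le1$. A cut-off function shows that $\kappa\le c(n)$. The next lemma is specific to the plane.

\begin{lemma}\label{lem_cap}
Let $n=2$. There is an absolute constant $\eps_*>0$ such that, if $B_{2\rho}(x)\subset B_R(x_0)$ and $\kappa(x_0,R)\log(R/\rho)\le\eps_*$, then $\kappa(x,\rho)\le c\,\kappa(x_0,R)$.
\end{lemma}

\begin{proof}
Let $\psi$ be the minimizer for $\kappa(x_0,R)$, and let $b$ be its mean over $B_{2\rho}(x)$. Averaging the inequality $|\psi|\le c\,|D\psi|*|\cdot|^{-1}$ over this ball gives
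$$
b\le c\int_{B_{2R}(x_0)}\frac{|D\psi(y)|}{\rho+|y-x|}\dd y\le c\big(\kappa(x_0,R)\log(R/\rho)\big)^{1/2}\le\frac12
$$
if $\eps_*$ is small. Take $\eta\in C_0^\infty(B_{2\rho}(x))$ with $0\le\eta\le1$, $\eta=1$ on $B_\rho(x)$ and $|D\eta|\le c/\rho$. Put $\tilde\psi:=\eta(\psi-b)/(1-b)$. On $B_\rho(x)$ we have $1-\tilde\psi=(1-\psi)/(1-b)$. Poincar\'e's inequality gives $\int|D\tilde\psi|^2\le c\int|D\psi|^2$. It remains to use $\tilde\psi$ as a competitor for $\kappa(x,\rho)$.
\end{proof}

\subsection{A domination lemma}
For a finite measure $\mu\ge0$ and $\tau>0$, define the stopping radius
$$\rho^\mu_\tau(z):=\sup\{r>0:\mu_r(z)>\tau\},\qquad\sup\emptyset:=0.$$
It is a bounded function of $z$. We have $\mu_r(z)\le\tau$ for $r>\rho_\tau^\mu(z)$, and $\mu_r(z)\ge\tau$ if $r=\rho^\mu_\tau(z)>0$.

\begin{lemma}\label{lem_MW}
For every finite measure $\mu\ge0$ and $\lambda>0$,
$$\iint\mu_r\min\{\mu_r,\lambda\}\le c\,\E_\lambda(\mu).$$
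\end{lemma}

\begin{proof}
Fix $\tau>0$ and consider the cylinders with centre $z$ and radius $\rho^\mu_\tau(z)>0$. Vitali's lemma selects disjoint ones $Q_{\rho_i}(z_i)$ such that each cylinder of the family lies in some $Q_i^*:=Q_{5\rho_i}(z_i)$. Then
$$
\iint_{\{\mu_r>\tau\}}\mu_r\le\sum_i\int_0^{5\rho_i}\!\!\int\frac{\mu(Q_r(z)\cap Q_i^*)}{r^{N-1}}\dd z\frac{{\rm d}r}r\le c\sum_i\rho_i\,\mu(Q_i^*)\le c\,\tau\sum_i\rho_i^N .
$$
On $Q_{\rho_i}(z_i)$ we have $M_1\mu\ge2^{1-N}\tau$. The right-hand side is therefore at most $c\tau|\{M_1\mu>2^{-N}\tau\}|$. Integrating over $\tau\in(0,\lambda)$ gives the claim.
\end{proof}

It is classical that a measure with a smaller potential has smaller energy. We need this fact for the truncated energies.

\begin{lemma}\label{lem_dom}
Let $\sigma,\mu\ge0$ be finite measures with $I_2\sigma\le c_0I_2\mu$ everywhere. Then $\E_\lambda(\sigma)\le c(n,c_0)\,\E_\lambda(\mu)$ for every $\lambda>0$.
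\end{lemma}

\begin{proof}
We smooth $\sigma$ at its stopping scale and integrate the hypothesis against the smoothed measure. Put
$$
\delta(z):=\sup_\zeta\big(\rho^\sigma_\lambda(\zeta)-d(z,\zeta)\big),\qquad H(z):=\sup_{r>\delta(z)}\sigma_r(z).
$$
The function $\delta$ is $1$-Lipschitz for $d$, and $\delta\ge\rho_\lambda^\sigma\ge0$. We claim that
\begin{equation}\label{Hcomp}
2^{1-N}\min\{M_1\sigma,\lambda\}\le H\le\min\{M_1\sigma,\lambda\}.
\end{equation}
The upper bound is clear, and so is the lower one where $\delta=0$. If $\delta(z)>0$, choose $\zeta$ with $\rho:=\rho^\sigma_\lambda(\zeta)>d(z,\zeta)+\delta(z)/2$. Then $2\rho>\delta(z)$ and $Q_\rho(\zeta)\subset Q_{2\rho}(z)$. Hence $H(z)\ge\sigma_{2\rho}(z)\ge2^{1-N}\lambda$.

Let $\pi_\zeta$ be the uniform probability measure on $Q_{\delta(\zeta)/2}(\zeta)$, or the Dirac mass at $\zeta$ if $\delta(\zeta)=0$. Define $\omega:=\int\pi_\zeta\dd\sigma(\zeta)$. If $\pi_\zeta(Q_r(z))>0$, then $d(z,\zeta)<r+\delta(\zeta)/2$. By the Lipschitz property this implies
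$$d(z,\zeta)<2r+\delta(z),\qquad\delta(z)<r+\tfrac32\delta(\zeta).$$
For $r>\delta(z)/4$ we obtain $\omega(Q_r(z))\le\sigma(Q_{6r}(z))\le cr^{N-1}H(z)$. For $r\le\delta(z)/4$, the relevant points satisfy $\delta(\zeta)>\delta(z)/2$, and so
$$\omega(Q_r(z))\le\Big(\frac{4r}{\delta(z)}\Big)^N\sigma(Q_{2\delta(z)}(z))\le cr^{N-1}H(z).$$
Thus $M_1\omega\le cH\le c\lambda$, and Lemma~\ref{lem_MW} gives
\begin{equation}\label{omega}
\iint\omega_r^2\le c\,\E_\lambda(\omega)\le c\,\E_\lambda(\sigma).
\end{equation}

Next, if $\rho>\delta(z)$ and $\zeta\in Q_\rho(z)$, then $\delta(\zeta)<2\rho$, so $\pi_\zeta$ is carried by $Q_{2\rho}(z)$. Hence both $\omega_r(z)$ and $\sigma_r(z)$ are at least $4^{1-N}\sigma_\rho(z)$ for $2\rho<r<4\rho$. It follows that $H^2\le c\int_0^\infty\sigma_r\omega_r\dd r/r$. By \eqref{Hcomp}, \eqref{mutual} and the hypothesis, for every $\eps>0$,
$$
\E_\lambda(\sigma)\le c\iint\sigma_r\omega_r\le c\iint\mu_r\omega_r\le\eps\iint\omega_r^2+c(\eps)\iint\mu_r\min\{\mu_r,\lambda\}.
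$$
In the last step we used Young's inequality where $\mu_r\le\lambda$, and $\omega_r\le c\lambda$ elsewhere. By \eqref{omega} the first term can be absorbed for small $\eps$. Lemma~\ref{lem_MW} bounds the second.
\end{proof}

\section{The homogeneous problem and comparison results}\label{sec_hom}

In this section, balls and cylinders without an indicated centre are centred at $x_0$ and $z_0=(x_0,t_0)$. We begin with the known interior results that we use. Items (a)--(c) are the estimates of Moser and Trudinger; see \cite{Tru} and \cite[Chapter VI]{Lie}. For (d) see \cite[Theorem 3.1 and Lemma 3.2]{BDP} or \cite{BH}.

\begin{thm}\label{thm_known}
Assume \eqref{ell}.
\begin{enumerate}
\item[(a)] If $w\ge0$ and $\LL w\le0$ in $Q_{2r}$, then
$$\sup_{Q_r}w\le c\fint_{Q_{2r}}w,\qquad\fint_{Q_r}|Dw|^2\le\frac c{r^2}\fint_{Q_{2r}}w^2.$$
\item[(b)] If $w\ge0$ and $\LL w=0$ in $Q_{4r}$, then $\sup_{Q_r}w\le c\,w$ on $B_r\times(t_0+2r^2,t_0+3r^2)$.
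\item[(c)] If $w\ge0$ and $\LL w\ge0$ in $Q_{10r}$, then for $0<p\le1+1/n$
$$\Big(\fint_{Q_{6r}(x_0,t_0-40r^2)}w^p\Big)^{1/p}\le c\inf_{Q_r}w.$$
\item[(d)] There is $\chi=\chi(n,\nu,L)>1$ with the following property. If $\LL v=g\in L^\infty$ and $\LL h=0$ in $Q_{2r}$, with $h=v$ on $\partial_{\rm par}Q_{2r}$, then
$$\int_{Q_{2r}}|Dv-Dh|\le cr\int_{Q_{2r}}|g|,\qquad\Big(\fint_{Q_r}|Dh|^{2\chi}\Big)^{\frac1{2\chi}}\le c\fint_{Q_{2r}}|Dh|.$$
\end{enumerate}
\end{thm}

The mass absorbed in a cylinder can be estimated from both sides by the capacity density times the size of the solution.

\begin{lemma}\label{lem_flux}
{\rm(i)} If $\LL w+Vw=g$ in $Q_{2r}$, with $0\le w\le W$ and $0\le g\le Wr^{-2}$, then
$$r^{-n}\int_{Q_r}Vw\dd z\le c\,\kappa(x_0,r)\,W.$$
{\rm(ii)} If $w\ge0$ is a bounded energy solution of $\LL w+Vw=0$ in $Q_{4r}$, then
$$\kappa(x_0,r)\sup_{Q_r}w\le c\,r^{-n}\int_{Q_{4r}}Vw\dd z.$$
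\end{lemma}

\begin{proof}
(i) Let $\psi$ be the minimizer for $\kappa(x_0,r)$. Take $\eta\in C_0^\infty(t_0-4r^2,t_0+4r^2)$ with $0\le\eta\le1$, $|\eta'|\le cr^{-2}$ and $\eta=1$ on $(t_0-r^2,t_0+r^2)$. Put $\varphi:=\eta(t)\psi(x)$ and test with $(W+w)\varphi^2$. The time derivative contributes $-\int(W+w)^2\varphi\varphi_t$. Therefore
$$
\nu\int|Dw|^2\varphi^2+W\int Vw\varphi^2\le4LW\int|Dw|\,\varphi\,|D\varphi|+cW^2\int_{B_{2r}}\psi^2\dd x .
$$
The inequalities of Young and Poincar\'e give $\int Vw\varphi^2\le cWr^2\int|D\psi|^2\dd x$. Since $1\le2\psi^2+2(1-\psi)^2$, we conclude that
$$
\int_{Q_r}Vw\le2\int Vw\varphi^2+4Wr^2\int_{B_r}V(1-\psi)^2\dd x\le cWr^n\kappa(x_0,r).
$$

(ii) We may assume $\sup_{Q_r}w>0$. Let $P\ge0$ solve $\LL P=Vw$ in $Q_{4r}$, with $P=0$ on the parabolic boundary. Then $\LL(w+P)=0$. By Theorem~\ref{thm_known}(b),
$$w+P\ge k:=c^{-1}\sup_{Q_r}w\qquad\text{on }B_r\times I,\quad I:=(t_0+2r^2,t_0+3r^2).$$
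Testing the equation for $P$ with $\hat P:=\min\{P/k,1\}$ gives $\nu k\int|D\hat P|^2\le\int_{Q_{4r}}Vw$.

Let $\eta\in C_0^\infty(B_{2r})$ be a standard cut-off function equal to $1$ on $B_r$. For a.e.\ $t\in I$ we use $\psi:=\eta\hat P(\cdot,t)$ as a competitor for $\kappa(x_0,r)$. On $B_r$ we have $0\le1-\psi\le\min\{1,w/k\}$, and so $(1-\psi)^2\le w/k$. Together with Poincar\'e's inequality in $W^{1,2}_0(B_{4r})$, this yields
$$
r^{n-2}\kappa(x_0,r)\le c\int_{B_{4r}}|D\hat P(x,t)|^2\dd x+\frac1k\int_{B_r}Vw(x,t)\dd x .
$$
Integration over $I$ proves (ii).
\end{proof}

\begin{lemma}\label{lem_sum}
Let $w\ge0$ be a bounded solution of $\LL w+Vw=0$ in $Q_{10R}$. Then
$$\int_0^R\Big(r^{-n}\int_{Q_r}Vw\dd z\Big)\frac{{\rm d}r}r\le c\sup_{Q_{10R}}w .$$
\end{lemma}

\begin{proof}
Put $W(r):=\sup_{Q_r}w$. We first prove the decay estimate
\begin{equation}\label{decay}
\kappa(x_0,r)\,W(10r)\le c\big(W(10r)-W(r)\big),\qquad0<r\le R.
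\end{equation}
For $\eps>0$, let $Y:=W(10r)-w+\eps$ and $m:=\inf_{Q_r}Y$. Write $Q^-_\rho:=Q_\rho(x_0,t_0-40r^2)$. In $Q_{10r}$ we have $Y\ge\eps$ and $\LL Y=Vw\ge0$.

Let $\beta:=1/n$, and let $\eta\in C_0^\infty(Q^-_{6r})$ be a standard cut-off function equal to $1$ on $Q^-_{5r}$. Testing with $Y^{-\beta}\eta^2$ gives
$$
\beta\nu\int Y^{-1-\beta}|DY|^2\eta^2\le\frac1{1-\beta}\int Y^{1-\beta}|(\eta^2)_t|+2L\int Y^{-\beta}|DY|\,\eta\,|D\eta| .
$$
By Young's inequality and Theorem~\ref{thm_known}(c),
$$\fint_{Q^-_{5r}}Y^{-1-\beta}|DY|^2\le cr^{-2}m^{1-\beta},\qquad\fint_{Q^-_{5r}}Y^{1+\beta}\le cm^{1+\beta}.$$
H\"older's inequality then gives $\fint_{Q^-_{5r}}(Y+r|DY|)\le cm$. Now test $\LL Y=Vw$ with a cut-off function in $C_0^\infty(Q^-_{5r})$ equal to $1$ on $Q^-_{4r}$. We obtain $\int_{Q^-_{4r}}Vw\le cr^nm$.

Since $V$ does not depend on time, Lemma~\ref{lem_flux}(ii) applies in $Q^-_{4r}$ with the same number $\kappa=\kappa(x_0,r)$. Using also $\kappa\le c$, we find
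$$\kappa\,W(10r)\le\kappa\sup_{Q_r^-}w+\kappa\fint_{Q^-_r}Y\le cm .$$
Letting $\eps\to0$ proves \eqref{decay}.

By Lemma~\ref{lem_flux}(i) and \eqref{decay}, $r^{-n}\int_{Q_r}Vw\le c(W(10r)-W(r))$. The integral of $W(10r)-W(r)$ over $(0,R)$ with respect to ${\rm d}r/r$ telescopes, and is at most $W(10R)\log10$.
\end{proof}

We can now compare the absorption term with the datum.

\begin{thm}\label{thm_pot}
Let $f$ be admissible. Then $I_2\sigma[f]\le c\,I_2f$ everywhere, and
\begin{equation}\label{Esigma}
\E_\lambda(f+\sigma[f])\le c\,\E_\lambda(f)\qquad\text{for all }\lambda>0.
\end{equation}
If in addition $f=0$ in $Q_{4R}(z_0)$, then
\begin{equation}\label{far}
\Big(\fint_{Q_R(z_0)}|Dv[f]|^2\dd z\Big)^{1/2}\le\frac cR\,I_2f(z_0).
\end{equation}
\end{thm}

\begin{proof}
Fix $z_0$ and $R>0$. For $k\in\mathbb Z$ put $r_k:=2^kR$ and $f^k:=f\one_{Q_{2r_k}\setminus Q_{r_k}}$. In $Q_{r_k}$ we have $\LL v[f^k]\le0$. So Theorem~\ref{thm_known}(a) and \eqref{mass} give
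\begin{equation}\label{supk}
\sup_{Q_{r_k/2}}v[f^k]\le c\,r_k^{-n}\|f^k\|\le c\,I_2f^k(z_0).
\end{equation}
In the integral defining $I_2\sigma[f^k](z_0)$, use Lemma~\ref{lem_sum} for $r<r_k/20$ and \eqref{mass} for $r\ge r_k/20$. The result is
$$I_2\sigma[f^k](z_0)\le c\,r_k^{-n}\|f^k\|\le c\,I_2f^k(z_0).$$
By additivity and \eqref{mass}, $\sigma[f]=\sum_k\sigma[f^k]$ in $L^1$. All terms are nonnegative, so summing proves the pointwise bound. Lemma~\ref{lem_dom} then gives \eqref{Esigma}.

If $f=0$ in $Q_{4R}$, only finitely many $f^k$ are nonzero, all with $k\ge2$. Summing \eqref{supk} gives $v[f]\le cI_2f(z_0)$ in $Q_{2R}$, and \eqref{far} follows from Theorem~\ref{thm_known}(a).
\end{proof}

In the plane, the next lemma takes the place of a reverse H\"older inequality.

\begin{lemma}\label{lem_plane}
Let $n=2$, let $f$ be admissible with $f=0$ in $Q_{50r}$, and put $\sigma:=\sigma[f]$. Suppose that $\sigma(Q_\rho)\le\lambda\rho^3$ for all $\rho\ge r$. Then
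\begin{equation}\label{plane1}
\int_{Q_r}\min\{M_1\sigma,2^J\lambda\}^2\dd z\le cJ\lambda^2r^4\qquad\text{for all integers }J\ge1.
\end{equation}
If $A={\rm Id}$, then moreover, for all $\tau>0$,
\begin{equation}\label{plane2}
\tau^2\,|Q_r\cap\{M_1\sigma>\tau\}|\le c\lambda^2r^4 .
\end{equation}
\end{lemma}

\begin{proof}
Put $v:=v[f]$, $W:=\sup_{Q_{12r}}v$ and $\kappa:=\kappa(x_0,12r)$. Lemma~\ref{lem_flux}(ii) gives
\begin{equation}\label{kW}
\kappa W\le c\lambda r .
\end{equation}
Note also that $\sigma_\rho(z)\le8\lambda$ whenever $z\in Q_r$ and $\rho\ge r$.

\emph{The case $4J\kappa\ge\eps_*$.} Here $W\le cJ\lambda r$. Let $\sigma':=\sigma\one_{Q_{2r}}$. Lemma~\ref{lem_sum}, applied with $R=r$ at each point of $Q_{2r}$, shows that $I_2\sigma'\le c(W+\lambda r)$ in $Q_{2r}$. By \eqref{M1energy}, $\int(M_1\sigma')^2\le cJ\lambda^2r^4$. Since $M_1\sigma\le\max\{8\lambda,M_1\sigma'\}$ in $Q_r$, we obtain \eqref{plane1}.

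\emph{The case $4J\kappa<\eps_*$.} Let $z=(x,t)\in Q_r$ and $2^{-J}r\le\rho\le r$. Then $\log(12r/\rho)\le4J$, so Lemma~\ref{lem_cap} gives $\kappa(x,\rho)\le c\kappa$. By Lemma~\ref{lem_flux}(i) and \eqref{kW},
\begin{equation}\label{dens}
\sigma(Q_\rho(z))\le c\,\kappa W\rho^2\le c\lambda r\rho^2 .
\end{equation}
Let $8\lambda<\tau\le2^J\lambda$, and let $z\in Q_r$ satisfy $M_1\sigma(z)>\tau$. Then $\sigma(Q_\rho(z))>\tau\rho^3$ for some $\rho<r$. Either $\rho<2^{-J}r$, or \eqref{dens} applies. In both cases $\rho\le c\lambda r/\tau$. Vitali's lemma provides disjoint cylinders of this kind, with radii $\rho_i$, such that
$$
|Q_r\cap\{M_1\sigma>\tau\}|\le c\sum_i\rho_i^4\le\frac{c\lambda r}\tau\cdot\frac{\sigma(Q_{2r})}\tau\le\frac{c\lambda^2r^4}{\tau^2}.
$$
Multiplying by $\tau$ and integrating over $(8\lambda,2^J\lambda)$ gives \eqref{plane1}, since the levels $\tau\le8\lambda$ contribute at most $c\lambda^2r^4$.

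\emph{The heat equation.} By the covering argument just given, \eqref{plane2} follows once \eqref{dens} is known for all $z\in Q_r$ and $0<\rho\le r$. Let $h\in W^{1,2}_0(B_{24r})$ solve $-\Delta h+Vh=r^{-2}$. Comparison with the case $V=0$ gives $0\le h\le144$. Applying Lemma~\ref{lem_flux}(i) with radius $12r$ to the stationary solution $h$, we get
$$\int_{B_{12r}}Vh\dd x\le c\kappa.$$
Take $\eta\in C_0^\infty(Q_{12r})$ with $0\le\eta\le1$, $\eta=1$ on $Q_{2r}$ and $|\eta_t-\Delta\eta|\le c_1r^{-2}$. The function $W(1-\eta+c_1h)$ is a supersolution for $\partial_t-\Delta+V$ in $Q_{12r}$, and it is at least $W$ near the boundary. Hence $v\le c_1Wh$ in $Q_{2r}$. Consequently $\sigma(Q_\rho(z))\le2c_1W\rho^2\int_{B_{12r}}Vh\dd x$, which gives \eqref{dens}.
\end{proof}

\section{Proofs of the main results}\label{sec_proofs}

\subsection{Integrability of $Du$ below the energy exponent}
The first lemma is the usual interior level set estimate; compare \cite{Min10,BH,Ngu}. We include the proof of the form we need.

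\begin{lemma}\label{lem_level}
Let $f$ be admissible. Put $G:=M_0(Dv[f])$ and $F:=M_1(f+\sigma[f])$. Then, for $\lambda>0$ and $2\le q<\infty$,
$$\int\min\{G,\lambda\}^2\dd z\le c\int\min\{F,\lambda\}^2\dd z,\qquad\|G\|_{L(2,q)}\le c\|F\|_{L(2,q)}.$$
\end{lemma}

\begin{proof}
We show that there are $S>1$ and $\eps\in(0,1)$, depending on $n,\nu,L$, such that
\begin{equation}\label{good}
|\{G>S\tau\}|\le\frac1{2S^2}|\{G>\tau\}|+|\{F>\eps\tau\}|\qquad\text{for all }\tau>0.
\end{equation}
The set $E:=\{G>\tau\}$ is open and has finite measure. Apply Vitali's lemma to the cylinders centred at $z\in E$ with radius the parabolic distance from $z$ to the complement of $E$. We obtain a cover of $E$ by cylinders $Q_r$, each containing a point where $G\le\tau$, whose measures add up to at most $5^N|E|$. On such a cylinder, with $v=v[f]$,
$$G\le\max\{3^N\tau,M_0(\one_{Q_{2r}}Dv)\},\qquad\fint_{Q_{4r}}|Dv|\le c\tau.$$

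Suppose that $Q_r$ also contains a point where $F\le\eps\tau$. Let $\LL h=0$ in $Q_{4r}$, with $h=v$ on the parabolic boundary. Since $\LL v=f-\sigma[f]$, Theorem~\ref{thm_known}(d) gives
$$\fint_{Q_{4r}}|Dv-Dh|\le c\eps\tau,\qquad\fint_{Q_{2r}}|Dh|^{2\chi}\le c\tau^{2\chi}.$$
For $S>3^N$, the bounds \eqref{maxb} for $M_0$ yield $|Q_r\cap\{G>S\tau\}|\le c(S^{-2\chi}+\eps)|Q_r|$. The remaining cylinders lie in $\{F>\eps\tau\}$. We sum, choose $S$ large and then $\eps$ small, and obtain \eqref{good}.

For the first assertion, multiply \eqref{good} by $\tau$ and integrate over $(0,\lambda)$. For the second, multiply by $S^2\tau^2$ and take the norm in $L^{q/2}({\rm d}\tau/\tau)$. In both cases the term with $G$ on the right is finite, because $G\in L^2$, and can be absorbed.
\end{proof}

Let $w$ and $f$ be as in Lemma~\ref{lem_pen}. Weak convergence gives
$$M_0(\one_{\Om_T}Dw)\le\liminf_{m\to\infty}M_0(Dv_m)\quad\text{everywhere},$$
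and hence
\begin{equation}\label{lsc}
|Dw|\le c\liminf_{m\to\infty}M_0(Dv_m)\qquad\text{a.e.\ in }\Om_T.
\end{equation}
Through Fatou's lemma, this transfers to $w$ the estimates that are uniform in $V$.

\begin{lemma}\label{lem_local}
Let $u$ be a SOLA to \eqref{pb}, and let $Q_R=Q_R(z_0)$ be any cylinder in $\R^{n+1}$. Let $\mu'$ be the restriction of $|\mu|$ to $\overline Q_{4R}$, and put
$$\mathcal T:=\frac1R\int_{\R^{n+1}\setminus Q_{4R}}\frac{{\rm d}|\mu|(\zeta)}{d(z_0,\zeta)^n}.$$
Then, for every $\lambda>0$ and all $s,q$ as in \eqref{range},
\begin{align}
\int_{Q_R\cap\Om_T}\min\{|Du|,\lambda\}^2\dd z&\le c\,\E_\lambda(\mu')+cR^N\mathcal T^2,\label{loc1}\\
\|Du\|_{L(s,q)(Q_R\cap\Om_T)}&\le c\,\|M_1\mu'\|_{L(s,q)(Q_{8R})}+cR^{N/s}\,\mathcal T.\label{loc2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1 -- Bounded data.} Let $u$ be the energy solution with datum $f\in L^\infty(\Om_T)$, and choose $A$ as in Section~\ref{sec_solv}. By uniqueness for the linear problem, $u$ is a signed sum of the four solutions $w$ of the Cauchy--Dirichlet problem for $\LL$ with data $f_\pm\one_{Q_{4R}}$ and $f_\pm\one_{\R^{n+1}\setminus Q_{4R}}$. For the first two, \eqref{lsc}, Lemma~\ref{lem_level} and \eqref{Esigma} give $\int_{\Om_T}\min\{|Dw|,\lambda\}^2\le c\,\E_\lambda(\mu')$. For the other two, Lemma~\ref{lem_pen} and \eqref{far} give $\int_{Q_R\cap\Om_T}|Dw|^2\le cR^N\mathcal T^2$. This proves \eqref{loc1}.

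\emph{Step 2 -- Passage to the limit.} Apply Step 1 to $u_k$ and $f_k$. The left-hand side of \eqref{loc1} is handled by Fatou's lemma. The kernel $d(z_0,\cdot)^{-n}\one_{\R^{n+1}\setminus Q_{4R}}$ is bounded and upper semicontinuous, so \eqref{sola} gives $\limsup_k\mathcal T_k\le\mathcal T$ for the corresponding tails.

The functions $f_k':=|f_k|\one_{Q_{4R}}$ satisfy \eqref{sola} with $\mu'$ in place of $|\mu|$. In particular their masses are bounded. For $\delta>0$,
$$M_1f'_k\le\delta M_0f'_k+H_k,\qquad H_k(z):=\sup_{r\ge\delta}r^{1-N}\int_{Q_r(z)}f_k'.$$
By \eqref{maxb}, $\int\min\{\delta M_0f_k',\lambda\}^2\le c\delta\lambda\|f'_k\|$. In $H_k$ we may restrict to the radii $2^j\delta$, $j\ge0$, at the cost of a factor $2^{N-1}$, and large radii are negligible uniformly in $k$. Hence $\limsup_kH_k\le2^{N-1}M_1\mu'$ pointwise. Moreover, all the $H_k$ are dominated by a fixed multiple of $(1+d(\cdot,z_0))^{1-N}\in L^2$. By the reverse Fatou lemma, and then letting $\delta\to0$, we get $\limsup_k\E_\lambda(f_k')\le c\,\E_\lambda(\mu')$. Thus \eqref{loc1} holds in general.

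\emph{Step 3 -- Level set estimates.} Put $H:=M_1\mu'+\mathcal T$ and $\lambda_0:=R^{1-N}\|\mu'\|+\mathcal T$. Then $H\ge\lambda_0/c$ in $Q_{8R}$. Consequently
$$\int_{Q_R\cap\Om_T}\min\{|Du|,\lambda\}^2\dd z\le c\int_{Q_{8R}}\min\{H,\lambda\}^2\dd z .$$
Indeed, this is immediate for $\lambda\le\lambda_0$, and for $\lambda>\lambda_0$ it follows from \eqref{loc1} and \eqref{tail}. Letting $\lambda\to\infty$ gives \eqref{loc2} for $s=q=2$.

Now let $s<2$. Denote by $D_1$ and $D_2$ the distribution functions of $|Du|$ on $Q_R\cap\Om_T$ and of $H$ on $Q_{8R}$. The last display gives $\lambda^2D_1(\lambda)\le c\int_0^\lambda\tau D_2(\tau)\dd\tau$, and so
$$\lambda^sD_1(\lambda)\le c\sum_{j\ge1}2^{-j(2-s)}(2^{-j}\lambda)^sD_2(2^{-j}\lambda).$$
Taking the quasinorm in $L^{q/s}({\rm d}\lambda/\lambda)$ and summing the geometric series proves \eqref{loc2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
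Apply Lemma~\ref{lem_local} with $Q_R\supset\Om_T$. Then $\mu'=|\mu|$ and $\mathcal T=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_data}]
Part (i) follows from \eqref{main2} and \eqref{maxb}. In (ii) put $K:=\|f\|_{L^\theta(\gamma,q)}$, and in (iii) put $\gamma:=1$ and $q:=\infty$. In both cases $s:=\theta\gamma/(\theta-\gamma)<2$ and $\theta/\gamma>2$. Also $|\mu|(Q_r)\le cKr^{N-\theta/\gamma}$ for all cylinders; in case (ii) this is H\"older's inequality.

Fix a cylinder $Q_R$. The density bound gives $\mathcal T\le cKR^{1-\theta/\gamma}=cKR^{-\theta/s}$. It also gives
$$M_1\mu'\le\sup_{r>0}\min\{rM_0\mu',\,cKr^{1-\theta/\gamma}\}\le cK^{\gamma/\theta}(M_0\mu')^{\gamma/s}.$$
By \eqref{maxb}, $\|M_0\mu'\|_{L(\gamma,q)}\le cKR^{(N-\theta)/\gamma}$. Hence $\|M_1\mu'\|_{L(s,qs/\gamma)}\le cKR^{(N-\theta)/s}$. Inserting these bounds in \eqref{loc2} completes the proof.
\end{proof}

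\subsection{The borderline case in the plane}

\begin{proof}[Proof of Theorem~\ref{thm_plane}]
The second inequality is \eqref{maxb}, and the case $q=2$ of the first follows from \eqref{main1}. For $q=2p>2$ it is enough to prove, for admissible $f$ and uniformly in $V$, that
\begin{equation}\label{goal}
\|F\|_{L(2,q)}\le c\|M_1f\|_{L(2,q)},\qquad F:=M_1(f+\sigma[f]).
\end{equation}
Indeed, Lemma~\ref{lem_level} and \eqref{lsc}, applied to the positive and negative parts of a bounded datum, then give the theorem for energy solutions. The general case follows from Fatou's lemma, since the truncations satisfy $|f_k|\le|f|$.

For $i,j\in\mathbb Z$ put
$$
e_j:=4^j|\{F>2^j\}|,\qquad g_j:=4^j|\{M_1f>2^j\}|,\qquad g^*_i:=\sup_{J\ge1}\frac1J\sum_{j=i+1}^{i+J}g_j .
$$
Since $f+\sigma[f]\in L^1\cap L^\infty$, both $e$ and $g$ belong to $\ell^1(\mathbb Z)$. The discrete maximal theorem gives $\|g^*\|_{\ell^p}\le c(p)\|g\|_{\ell^p}$. Inequality \eqref{goal} is equivalent to $\|e\|_{\ell^p}\le c\|g\|_{\ell^p}$.

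\emph{Step 1 -- Covering a level set.} Fix $i\in\mathbb Z$. We claim that $e_j\le\alpha_j+\beta_j$ for $j>i$, where $\alpha_j,\beta_j\ge0$ depend on $i$ and satisfy, for all $J\ge1$,
\begin{equation}\label{A1}
\sum_{j=i+1}^{i+J}\alpha_j\le c_2Je_i,\qquad\sum_{j=i+1}^{i+J}\beta_j\le c_2(e_i+Jg_i^*).
\end{equation}
Here $c_2=c_2(\nu,L)\ge1$. If $A={\rm Id}$, we claim also that $\alpha_j\le c_2e_i$ for all $j>i$.

Let $\lambda:=2^i$ and $E:=\{F>\lambda\}$. This set is open and has finite measure. By Vitali's lemma, $E$ is covered by cylinders $Q^l=Q_{r_l}(z_l)$ such that $200r_l$ is the parabolic distance from $z_l$ to the complement of $E$, and the $Q_{r_l/5}(z_l)$ are disjoint. Thus $\lambda^2\sum_lr_l^4\le ce_i$. The cylinders $Q_{100r_l}(z_l)$ lie in $E$. They have bounded overlap, because two of them that meet have comparable radii. Comparing with the nearest point outside $E$, we have
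\begin{equation}\label{whit}
\int_{Q_\rho(z_l)}(f+\sigma[f])\dd z\le c\lambda\rho^3\qquad\text{for }\rho\ge r_l .
\end{equation}

Let $f^l:=f\one_{Q_{50r_l}(z_l)}$. By additivity $F\le F'_l+F''_l$, where
$$F_l':=M_1(f-f^l)+M_1\sigma[f-f^l],\qquad F_l'':=M_1(f^l+\sigma[f^l]).$$
We may therefore take
$$\alpha_j:=4^j\sum_l|Q^l\cap\{F'_l>2^{j-1}\}|,\qquad\beta_j:=4^j\sum_l|\{F''_l>2^{j-1}\}|.$$
By \eqref{whit}, $M_1(f-f^l)\le c\lambda$ on $Q^l$. Since $0\le\sigma[f-f^l]\le\sigma[f]$, Lemma~\ref{lem_plane} applies to $f-f^l$ on $Q^l$, with $c\lambda$ in place of $\lambda$. Hence
$$\sum_{j=i+1}^{i+J}\alpha_j\le c\sum_l\int_{Q^l}\min\{F_l',2^J\lambda\}^2\dd z\le cJ\lambda^2\sum_lr_l^4\le cJe_i .$$
If $A={\rm Id}$, then \eqref{plane2} gives $\alpha_j\le ce_i$ in the same way. Finally, by \eqref{Esigma}, \eqref{tail}, \eqref{whit} and the bounded overlap,
\begin{align*}
\sum_{j=i+1}^{i+J}\beta_j\le c\sum_l\E_{2^J\lambda}(f^l)&\le c\lambda^2\sum_lr_l^4+c\int_E\min\{M_1f,2^J\lambda\}^2\dd z\\
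&\le ce_i+c\sum_{j=i+1}^{i+J}g_j .
\end{align*}
This proves the claim.

\emph{Step 2 -- Self-improvement.} For $\tau>0$ and $0<\eps\le1$, the set
$$O_\tau:=\{j\in\mathbb Z:\ e_j>\tau\ \text{ or }\ g_j^*>\eps\tau\}$$
is finite. Split it into maximal blocks $\{i+1,\dots,i+J\}$ of consecutive integers. For each block $i\notin O_\tau$, so that $e_i\le\tau$ and $g_i^*\le\eps\tau$. Taking $\eps=1$ and summing \eqref{A1} over the blocks, we find
$$\sum_{\{j\,:\,e_j>\tau\}}e_j\le3c_2\tau\big(\#\{e>\tau\}+\#\{g^*>\tau\}\big).$$
Multiply by $\tau^{p-2}$ and integrate over $(0,\infty)$ to get
$$\frac1{p-1}\|e\|_{\ell^p}^p\le\frac{3c_2}p\big(\|e\|_{\ell^p}^p+\|g^*\|_{\ell^p}^p\big).$$
For $1<p<1+1/(6c_2)$ the first term on the right can be absorbed. Thus \eqref{goal} holds for $2<q<q_0:=2+1/(3c_2)$.

\emph{Step 3 -- The heat equation.} Let $A={\rm Id}$ and $1<p<\infty$. In a block of length $J$, let $k$ be the number of indices with $e_j>3c_2\tau$. Since $\alpha_j\le c_2\tau$, each of them has $\beta_j>2c_2\tau$. So \eqref{A1} gives $2k\le1+\eps J$. If $k\ge1$, then $k\le2k-1\le\eps J$, and $k\le\eps J$ is trivial if $k=0$. Summing over the blocks,
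$$\#\{e>3c_2\tau\}\le\eps\,\#\{e>\tau\}+\eps\,\#\{g^*>\eps\tau\}.$$
Choose $\eps:=(3c_2)^{-p}/2$, multiply by $\tau^{p-1}$ and integrate. This gives $\|e\|_{\ell^p}\le c(p)\|g^*\|_{\ell^p}$, and hence \eqref{goal}.
\end{proof}

\subsection{Counterexamples}
We first describe one perforated block. Let $\ell\in\{2,n\}$ and write $x=(y,y')\in\R^\ell\times\R^{n-\ell}$; the variable $y'$ is absent if $\ell=n$. Put
$$
\Gamma(\rho):=\begin{cases}\rho^{2-\ell}&\text{if }\ell\ge3,\\ \log(10/\rho)&\text{if }\ell=2,\end{cases}\qquad\Lambda(\rho):=\frac{\rho^{1-\ell}}{\Gamma(\rho)} .
$$
For small $\rho>0$ let $m:=\lfloor(\eps_0\Gamma(\rho))^{1/\ell}\rfloor$. Let $y_i$ be the centres of the $m^\ell$ subcubes of $(0,1)^\ell$ of side $1/m$, and set
$$P(y):=\sum_i\frac{\Gamma(|y-y_i|)}{\Gamma(\rho)}.$$
A point on one of the spheres $|y-y_i|=1/(2m)$ has distance at least $1/(2m)$ from all the centres. Comparing the sum with an integral of the locally integrable function $\Gamma(|\cdot|)$, we find $P(y)\le c(n)m^\ell/\Gamma(\rho)\le c(n)\eps_0$ there. We fix $\eps_0=\eps_0(n)$ so that $P\le1/2$ on these spheres.

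We then fix $\rho_*=\rho_*(n)$ so that $m\ge1$ and $4m\rho<1$ whenever $\rho\le\rho_*$. For such $\rho$ we have $m^\ell\approx\Gamma(\rho)$. Finally, put
$$U:=(-2,2)^n,\qquad K_\rho:=\bigcup_i\{|y-y_i|\le\rho\}\times[-2,2]^{n-\ell}.$$

\begin{lemma}\label{lem_block}
Let $\rho\le\rho_*$. Suppose that $0\le u\in L^2(-4,0;W^{1,2}(U))$ vanishes on $K_\rho\times(-4,0)$ and satisfies $u_t-\Delta u\ge1$ in $(U\setminus K_\rho)\times(-4,0)$. Let
$$E_\rho:=\bigcup_i\{\rho<|y-y_i|<2\rho\}\times(0,1)^{n-\ell}\times(-1,0).$$
Then
\begin{equation}\label{block1}
\fint_{E_\rho}|Du|\dd z\ge\frac{\Lambda(\rho)}c,\qquad\Lambda(\rho)^2|E_\rho|\approx\frac{\rho^{2-\ell}}{\Gamma(\rho)} .
\end{equation}
If $\ell=2$ and $1<q<2$, then also
\begin{equation}\label{block2}
\|Du\|_{L(2,q)(U\times(-4,0))}\ge c^{-1}\,\Gamma(\rho)^{\frac1q-\frac12}.
\end{equation}
The same bounds hold for limits of such functions in $L^1(-4,0;W^{1,1}(U))$.
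\end{lemma}

\begin{proof}
Fix a smooth function $0\le\eta\le1$ that vanishes near the parabolic boundary of $U\times(-4,0)$ and equals $1$ on $[-\frac32,\frac32]^n\times[-3,0]$. Choose $\eps_1=\eps_1(n)>0$ with $\eps_1|\eta_t-\Delta\eta|\le1$. The function $P$ is positive and harmonic in $U\setminus K_\rho$, and $P\ge1$ on $K_\rho$. By comparison, $u\ge\eps_1(\eta-P)$. In particular $u\ge\eps_1/2$ when $|y-y_i|=1/(2m)$ and $(y',t)\in Z:=(-\frac32,\frac32)^{n-\ell}\times(-3,0)$.

Next fix a smooth function $0\le\vartheta(y',t)\le1$ that vanishes near the parabolic boundary of $Z$ and equals $1$ on $[0,1]^{n-\ell}\times[-1,0]$. Choose $\eps_2=\eps_2(n)\in(0,\eps_1/2]$ with $\eps_2|\vartheta_t-\Delta_{y'}\vartheta|\le1$. A second comparison, in $\{\rho<|y-y_i|<1/(2m)\}\times Z$, gives
$$u\ge\eps_2\,\vartheta(y',t)\Big(1-\frac{\Gamma(|y-y_i|)}{\Gamma(\rho)}\Big).$$
Since $u=0$ on $K_\rho$, integration along the rays from $y_i$ yields, for $\rho<b\le1/(2m)$,
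\begin{equation}\label{ray}
\int_{-1}^0\int_{(0,1)^{n-\ell}}\int_{\{\rho<|y-y_i|<b\}}\frac{|Du|}{|y-y_i|^{\ell-1}}\dd y\dd y'\dd t\ge\frac1c\Big(1-\frac{\Gamma(b)}{\Gamma(\rho)}\Big).
\end{equation}
This inequality is stable under the limits in the statement, and it is all we use below.

With $b=2\rho$ we obtain \eqref{block1}, because $\Gamma(\rho)-\Gamma(2\rho)\approx\rho^{2-\ell}$ and $|E_\rho|\approx\Gamma(\rho)\rho^\ell$.

Now let $\ell=2$ and $b=1/(2m)$, so that $\Gamma(b)/\Gamma(\rho)\le1/2$. Define $\phi:=|y-y_i|^{-1}$ on the domain of integration in \eqref{ray}, for each $i$, and $\phi:=0$ elsewhere. Then $\int|Du|\phi\ge m^2/c$. Moreover $\phi\le1/\rho$ and $|\{\phi>\tau\}|\le\min\{1,\pi m^2\tau^{-2}\}$. Hence $\|\phi\|_{L(2,q')}\le cm\,\Gamma(\rho)^{1/q'}$, where $q'=q/(q-1)$. H\"older's inequality in Lorentz spaces, together with $m^2\approx\Gamma(\rho)$, gives \eqref{block2}.
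\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_counter}]
For $k\ge1$ let $r_k:=2^{-k}$, $x_k:=(8r_k,0,\dots,0)$ and $U_k:=x_k+r_kU$. These cubes have disjoint closures. Given radii $\rho_k\le\rho_*$, put
$$\Om:=B_{10n}(0)\setminus\Big(\{0\}\cup\bigcup_k(x_k+r_kK_{\rho_k})\Big).$$
The holes are disjoint compact convex sets accumulating only at the origin. So $\Om$ is open and connected.

Suppose that $0\le f\in L^1(\Om_T)$ and that $f\ge h_k>0$ in $(U_k\cap\Om)\times(-4r_k^2,0)$. The solutions with truncated data are nonnegative, and for fixed $k$ their data eventually satisfy the same lower bound. After extension by zero, the conclusions of Lemma~\ref{lem_block} therefore hold for
$$(x,t)\mapsto\frac{u(x_k+r_kx,r_k^2t)}{h_kr_k^2}.$$

(i) Take $\ell=2$, $f\equiv1$, $h_k=1$, and $\rho_k$ so small that $\Gamma(\rho_k)\ge2^{k^2}$. For $1<q<2$, \eqref{block2} gives
$$\|Du\|_{L(2,q)(\Om_T)}\ge c^{-1}\,2^{-k(1+N/2)}\,2^{k^2(1/q-1/2)}\to\infty\qquad\text{as }k\to\infty.$$
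Smaller values of $q$ follow by inclusion.

(ii) and (iii). Take $\ell=n$ and
$$f:=\sum_kh_k\one_{(U_k\cap\Om)\times(-4r_k^2,0)},\qquad h_k:=b_kr_k^{-1-N/2}=b_kr_k^{-N/\gamma_*},$$
with $0<b_k\le1$. Outside a set of measure at most $c2^{-kN}$ we have $f\le\sum_{i\le k}h_i$. The decreasing rearrangement $f^*$ thus satisfies
$$2^{-kN/\gamma_*}f^*(c2^{-kN})\le\sum_{i\le k}2^{-(k-i)N/\gamma_*}b_i .$$
By Young's inequality for convolutions, $\|f\|_{L(\gamma_*,q)}\le c\|b\|_{\ell^q}$ for $1\le q\le\infty$.

We choose the radii so that many blocks produce gradients of the same size. For $j\ge0$ let $\mathcal I_j:=\{k:2^j\le k<2^{j+1}\}$ and $\lambda_j:=2^{2^jN}\Lambda(\rho_*)$. The function $\Lambda$ is continuous and tends to $\infty$ as $\rho\to0$. So for $k\in\mathcal I_j$ there is $\rho_k\le\rho_*$ with
$$\Lambda(\rho_k)=b_k^{-1}\,2^{(2^{j+1}-k)N/2}\Lambda(\rho_*),\qquad\text{that is,}\qquad h_kr_k\Lambda(\rho_k)=\lambda_j .$$
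Let $X_j\subset\Om_T$ be the union of the rescaled sets $E_{\rho_k}$, $k\in\mathcal I_j$. By \eqref{block1}, $\fint_{X_j}|Du|\ge\lambda_j/c$. On the other hand, $\int_{X_j}|Du|\le c|X_j|^{1/2}\|Du\|_{L(2,\infty)(\Om_T)}$. Hence
\begin{equation}\label{final}
c\,\|Du\|^2_{L(2,\infty)(\Om_T)}\ge\lambda_j^2|X_j|\approx\sum_{k\in\mathcal I_j}b_k^2\,\frac{\rho_k^{2-n}}{\Gamma(\rho_k)} .
\end{equation}

If $n\ge3$, the last quotient equals $1$. Take $b_k^2:=\log(k+1)/k$. Then $\sum_kb_k^q<\infty$ for every $q>2$, while the sum in \eqref{final} is at least $j/c$. This proves (ii).

If $n=2$, take $b_k:=1$, so that $f\in L(\gamma_*,\infty)$. Since $\Lambda(\rho)\ge\rho^{-1/2}/c$ for $\rho\le\rho_*$, we have $\Gamma(\rho_k)\le c(2^{j+1}-k)$. The sum in \eqref{final} is then at least $c^{-1}\sum_{i=1}^{2^j}1/i\ge j/c$. This proves (iii).
\end{proof}

\end{document}
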